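\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[paper=a4paper,text={155mm,218mm},centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{section}{part}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{M}_{\mathrm a}}
\newcommand{\Hd}{\mathbb{M}_{\mathrm d}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title{Link concordance implies link homotopy, one component at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodzik, Powell and Teichner that link concordance implies link homotopy in codimension at least two, including its version for immersions.

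The components of a concordance are made level-preserving in turn. At each step we order the critical points of all the other components, and then flow the chosen component into level position in their complement. No pair of critical points has to be cancelled, so neither Cerf theory nor finger moves are needed. We also give a short proof of the accompanying statement for embeddings of codimension at least three, which is due to Hudson.
\end{abstract}

\maketitle

\part{Main results and outline of the proof}

\section{Link maps, their homotopies, and their concordances}

Let $A$ be a closed manifold with connected components $A_1,\dots,A_r$, and put $I=[0,1]$. A \emph{link map} $A\to Y$ is a continuous map under which the $A_i$ have pairwise disjoint images. A path of link maps is a \emph{link homotopy}. A link map $A\times I\to Y\times I$ is a \emph{link concordance} if the preimages of $Y\times\{0\}$ and $Y\times\{1\}$ are $A\times\{0\}$ and $A\times\{1\}$. It is \emph{level-preserving} if it sends each $A\times\{t\}$ into $Y\times\{t\}$, that is, if it is the track of a link homotopy.

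Link homotopy goes back to Milnor~\cite{Mil54}. Giffen~\cite{Gif} and Goldsmith~\cite{Gol} showed that concordant classical links are link homotopic. Bartels and Teichner~\cite{BT} proved the analogue for surfaces in $4$-manifolds, and Melikhov~\cite{Mel} for polyhedra of codimension at least three. The general statement for spheres was announced by Teichner and proved by Borodzik, Powell and Teichner~\cite{BPT}.

\begin{theorem}\label{thm:spheres}
Let $n_1,\dots,n_r\le m-2$. Link maps $S^{n_1}\sqcup\dots\sqcup S^{n_r}\to S^m$ are link concordant exactly when they are link homotopic.
\end{theorem}

Together with Bartels' work~\cite{Bar}, this shows that smooth links of $n$-spheres in $S^{n+2}$ are link homotopically trivial for $n\ge2$. Our purpose is to give a short proof of Theorem~\ref{thm:spheres} and of the stronger theorem behind it.

\section{Straightening immersed concordances}

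From now on $Y$ is a compact smooth $m$-manifold, and $A$ is a closed smooth manifold whose components have dimension at most $m-2$. The dimensions of the components may differ. The main result of~\cite{BPT} is the following.

\begin{theorem}\label{thm:immersions}
Let $G\colon A\times I\to Y\times I$ be a link concordance that is an immersion.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a regular link homotopy, fixed on $A\times\{0,1\}$, from $G$ to a level-preserving immersion. Hence the two ends of $G$ are regularly link homotopic.
\item If $G$ is an embedding and all components of $A$ have dimension at most $m-3$, this homotopy can be chosen to consist of embeddings. Hence the two ends of $G$ are ambiently isotopic.
\end{enumerate}
\end{theorem}

Item (2) is Hudson's theorem~\cite{Hud}. We deduce item (1) and Theorem~\ref{thm:spheres} from a statement about continuous maps.

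\begin{theorem}[Straightening]\label{thm:straight}
Let $G\colon A\times I\to Y\times I$ be a link concordance whose bottom end $A\to Y$ is homotopic to an immersion. Then $G$ is link homotopic, relative to $A\times\{0,1\}$, to a level-preserving link concordance.
\end{theorem}

\begin{remark}
It is observed in~\cite[Part 1]{BPT} that the $h$-principle makes $G$ level-preserving by a regular homotopy, but gives no reason for the components to stay disjoint. Theorem~\ref{thm:straight} supplies a continuous homotopy in which they do. The $C^0$-dense $h$-principle then approximates it by a regular one.
\end{remark}

\section{Levelling -- an outline of the proof of Theorem~\ref{thm:straight}}

The proof in~\cite{BPT} joins the height function of $G$ to the projection $A\times I\to I$ by a path of functions, and lifts every birth, death and rearrangement on that path to $Y\times I$. This requires Cerf theory, and a finger move to lift the deaths. We avoid the path altogether.

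Single out a component $A_i\times I$, and let $B$ be the image of the others. Seen from the complement of $B$, a critical point of the height function on a stratum of $B$ behaves like an ordinary nondegenerate critical point. We put these critical points in order of index. This does not spoil the components that have already been straightened.

Now take a gradient-like flow preserving $B$. By general position, a line $\{a\}\times I$ of the chosen component can meet both the descending membrane of a critical point $e$ and the ascending membrane of a critical point $e'$ only if $e'$ has the smaller index, and so lies below $e$. It follows that the \emph{whole line} can be flowed into a single level. We let the point $a$ rise along the flow to that level, run quickly through its line there, and rise again to the top. This makes the component level-preserving without touching $B$. After $r$ such steps we are done.

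Several ingredients are borrowed. The local model, the vector field and the rearrangement theorem in Part~\ref{part:morse} come from~\cite{BPT}, where they build on notes of Teichner and on the embedded theory of Rourke, Perron and Sharpe. We prove the portion that we need. Treating one component at a time after a reordering is the strategy of~\cite{BT} in dimension four. There the critical points of the chosen component are first gathered into a slab in which the other components are products, and we do not need this. The new step is Proposition~\ref{prop:level}. Its dimension count is the one in the homotopy excision theorem of Blakers and Massey~\cite{BM}.

\section{Plan of the paper}

Part~\ref{part:morse} orders the critical points. Part~\ref{part:level} proves Theorem~\ref{thm:straight}. Part~\ref{part:app} proves Theorems~\ref{thm:spheres} and~\ref{thm:immersions}, and closes with an example.

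\subsection{Conventions}
Put $\Omega=Y\times I$, with projection $\pr\colon\Omega\to I$. The \emph{ends} of $\Omega$ are $Y\times\{0\}$ and $Y\times\{1\}$. If $Y$ has boundary then, as in~\cite{BPT}, the maps we consider avoid $\partial Y\times I$. We write $G=(g,f)$ with $g\colon A\times I\to Y$ and $f=\pr\circ G$, and we put $g_t=g(\cdot,t)$.

By a \emph{concordance} we mean a link map $G$ with $f(a,0)=0$ and $f(a,1)=1$ for all $a$. This is slightly weaker than being a link concordance. A \emph{deformation} is a homotopy through concordances, during which $g_0$ and $g_1$ may move. By compactness, any sufficiently small homotopy that keeps the ends in the ends is a deformation. An immersion into $\Omega$ is \emph{neat} if it is transverse to the ends and their preimage is the boundary of its domain.

\subsection{Two classical tools}
Beyond basic differential topology we use only the following two theorems.

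\begin{theorem}[{Multijet transversality \cite[Theorem II.4.13]{GG}}]\label{thm:jet}
Let $M^{(p)}$ be the space of $p$-tuples of distinct points in a manifold $M$, and fix countably many submanifolds of $M^{(p)}\times Q^p$. For a residual, hence dense, set of smooth maps $\phi\colon M\to Q$, the graph of $\phi^p\colon M^{(p)}\to Q^p$ is transverse to all of them.
\end{theorem}

On $A\times I$ we apply this face by face, first on the ends and then in the interior. In particular, immersions with normal crossings are dense among immersions.

A \emph{monomorphism} $TM\to TQ$ is a fibrewise injective bundle map.

\begin{theorem}[{The $C^0$-dense $h$-principle \cite{Hir}, \cite[\S\S6.2, 8.2]{EM}}]\label{thm:h}
Let $M$ be compact, let $Q$ have no boundary, and suppose $\dim M<\dim Q$. Let $P$ be a point or a closed interval. Every continuous family of monomorphisms $\Phi_p\colon TM\to TQ$, $p\in P$, covering maps $\phi_p$, is homotopic to the family of differentials of a smooth family of immersions. During the homotopy the underlying maps can be kept arbitrarily $C^0$-close to the $\phi_p$. If the family is already smooth with $\Phi_p=d\phi_p$ near $\partial(M\times P)$, the homotopy can be taken constant near $\partial(M\times P)$.
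\end{theorem}

\part{Ordering critical points}\label{part:morse}

Throughout this part, $b\colon N\to\Omega$ is a neat immersion of a compact manifold whose components have codimension at least two. We assume that $b$ is \emph{generic}, meaning that $b$ and $b|_{\partial N}$ have normal crossings. Put $B=b(N)$ and $W=\Omega\setminus B$.

\section{Height functions}

The \emph{depth} of a point of $\Omega$ is its number of preimages under $b$. The \emph{strata} are the components of the sets of constant depth, and they are transverse to the ends. Around a point of depth $d$ there are coordinates $(x,y_1,\dots,y_d)$, with $y_i\in\R^{k_i}$ and $k_i\ge2$, in which the branches of $B$ are the subspaces $\{y_i=0\}$.

\begin{definition}
A \emph{height function} is a smooth function $F\colon\Omega\to I$, with nowhere vanishing differential, that equals $\pr$ near $\partial\Omega$. Its \emph{critical points} are those of its restrictions to the strata. They lie in $B\cap\Int\Omega$. We call $F$ \emph{Morse} if its critical points have distinct values and, at each of them,
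\begin{enumerate}[label=(M-\arabic*)]
\item\label{M1} the Hessian of $F(x,0)$ is nondegenerate;
\item\label{M2} $\partial F/\partial y_i\ne0$ for every $i$.
\end{enumerate}
\end{definition}

\begin{lemma}[Normal form]\label{lem:normal}
There are Morse height functions arbitrarily $C^\infty$-close to $\pr$. A Morse height function has finitely many critical points. Near a critical point $e$ of depth $d$, the coordinates can be chosen of the form $x=(x_-,x_+)$ and $y_i=(u_i,z_i)\in\R\times\R^{k_i-1}$, with
\begin{equation}\label{eq:normal}
F=F(e)-|x_-|^2+|x_+|^2+u_1+\dots+u_d .
\end{equation}
\end{lemma}

\begin{proof}
Let $N_d$ be the set of $d$-tuples of distinct points of $N$ with the same image. It is a compact manifold immersed in $\Omega$, and forgetting a point immerses $N_{d+1}$ in $N_d$ with positive codimension. Embed $\Omega$ in a Euclidean space and add to $\pr$ a small linear function, cut off in a thin collar of $\partial\Omega$. By Sard's theorem, for almost every choice the result is a Morse function on each $N_d$ with no critical point on the image of $N_{d+1}$. This gives \ref{M1} and \ref{M2}. Small bump functions then separate the critical values. For any Morse height function, \ref{M1} and \ref{M2} imply that the critical points are isolated, and there are finitely many by compactness.

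Near a critical point $e$, put
\[
u_i=F(x,y_1,\dots,y_i,0,\dots,0)-F(x,y_1,\dots,y_{i-1},0,\dots,0).
\]
This function vanishes on the $i$th branch. Its differential at $e$ involves only $dy_i$, and is nonzero by \ref{M2}. So $u_i$ can replace one of the coordinates in $y_i$. Since $F=F(x,0)+\sum u_i$, it remains to apply the Morse lemma to $F(x,0)$.
\end{proof}

\begin{definition}
The \emph{total index} of $e$ is $j(e)=\dim x_-+d$. A Morse height function is \emph{ordered} if $F(e)<F(e')$ implies $j(e)\le j(e')$.
\end{definition}

\section{Membranes and their dimensions}

Let $F$ be a Morse height function. A vector field $\xi$ on $\Omega$ is \emph{adapted} to $F$ if:
\begin{enumerate}[label=(A-\arabic*)]
\item $\xi$ is tangent to every branch of $B$, and equals $\partial_t$ near $\partial Y\times I$;
\item $\xi F>0$ away from the critical points;
\item near each critical point, in coordinates as in \eqref{eq:normal}, the flow of $\xi$ is given by
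\[
\dot x_-=-x_-,\qquad \dot x_+=x_+,\qquad \dot u_i=u_i^2+|z_i|^2,\qquad \dot z_i=0.
\]
\end{enumerate}
Near a point that is not critical, one of the fields $\pm\partial/\partial x_l$ is tangent to all branches and increases $F$. So adapted fields exist, by a partition of unity. Their flows preserve the strata, and in particular $W$.

In forward time each trajectory either reaches the top end or converges to a critical point, and similarly in backward time. The \emph{descending membrane} $\Hd(e)$ consists of the points that converge to $e$ in forward time. The \emph{ascending membrane} $\Ha(e)$ consists of those that do so in backward time.

\begin{lemma}\label{lem:dim}
Let $T$ be a stratum of depth $s$. Then $\Hd(e)\cap T$ is a countable union of submanifolds of dimension $j(e)-s$, and $\Ha(e)\cap T$ is a countable union of submanifolds of codimension at least $j(e)-s$ in $T$.
\end{lemma}

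\begin{proof}
Each membrane is obtained by flowing a local piece, namely
\[
\{x_+=0,\ z_i=0,\ u_i\le0\}\ \text{ for }\Hd(e),\qquad
\{x_-=0,\ z_i=0,\ u_i\ge0\}\ \text{ for }\Ha(e).
\]
Near $e$, a point of depth $s$ has $y_i\neq0$ for exactly $d-s$ indices $i$. Fix these indices. On the first piece the free coordinates are $x_-$ and the corresponding $u_i$. The second piece is cut out, inside the stratum, by the vanishing of $x_-$ and of the corresponding $z_i$. Each $z_i$ has at least one coordinate because $k_i\ge2$.
\end{proof}

These submanifolds are tangent to $\xi$. So they are transverse to every noncritical level of $F$, including the ends.

\section{Rearrangement}

\begin{proposition}[Rearrangement]\label{prop:order}
Every Morse height function $F$ is joined by a smooth path of height functions to an ordered one, $F'$, such that $F\circ b$ and $F'\circ b$ have the same critical points on $N$.
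\end{proposition}

\begin{proof}
We follow~\cite[\S4]{Mil65}. It suffices to exchange two critical points $e,e'$ with consecutive values $F(e)<F(e')$ and with $j(e)>j(e')$. Choose
\[
0<c_0<F(e)<c<F(e')<c_1<1
\]
with no other critical value in $[c_0,c_1]$. Choose an adapted field $\xi$, and put
\[
V=F^{-1}(c),\qquad R=\Ha(e)\cap V,\qquad S=\Hd(e')\cap V.
\]
The set $R$ is compact, since its complement in $V$ consists of the points that flow down to the level $c_0$. Similarly $S$ is compact.

\emph{Step 1: making $R$ and $S$ disjoint.}
By Lemma~\ref{lem:dim}, in a stratum of $V$ of depth $s$ the set $S$ has dimension $j(e')-s-1$, which is less than the codimension of $R$. We move $R$ off $S$ by downward induction on $s$. If $R\cap S$ has no points of depth greater than $s$, then its points of depth $s$ form a compact set $K$. Cutting off the local coordinate fields along the strata gives finitely many vector fields on $V$ that are tangent to all branches and span the tangent spaces of the depth $s$ strata near $K$. By Sard's theorem, the composite of their flows, for almost all small times, removes the intersections of depth $s$ near $K$. By compactness it creates no others of depth at least $s$.

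We obtain a branch-preserving isotopy of $V$ that moves $R$ off $S$. The flow of $\xi/\xi F$ identifies a thin collar below $V$ with a product, respecting branches. Insert the isotopy into $\xi$ in this collar, as in~\cite[Lemma 4.7]{Mil65}. The new field is adapted, and now $R\cap S=\emptyset$.

\emph{Step 2: changing $F$.}
Choose a smooth $\mu\colon V\to I$ that is $1$ near $R$, and $0$ near $S\cup\partial V$. Extend it over $F^{-1}[c_0,c_1]$ to be constant on trajectories, with value $1$ on $\Hd(e)$ and $0$ on $\Ha(e')$. The extension is smooth. Indeed, the support of $1-\mu$ in $V$ flows down to the level $c_0$, sweeping out a compact set, and $\mu=1$ on the rest of $F^{-1}[c_0,c]$. The same argument applies to the support of $\mu$ above $V$. In particular $\mu=1$ near $e$ and $\mu=0$ near $e'$.

Let $\rho$ be a diffeomorphism of $I$, supported in $(c_0,c_1)$, that is a translation near $F(e)$ and has $\rho(F(e))>F(e')$. For $\tau\in I$ put
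\[
F_\tau=F+\tau\mu\,(\rho\circ F-F),\qquad\text{so that}\qquad
\xi F_\tau=\bigl(1-\tau\mu+\tau\mu\,\rho'(F)\bigr)\,\xi F.
\]
Thus $\xi F_\tau>0$ away from the critical points of $F$, while near each of them $F_\tau-F$ is constant. So each $F_\tau$ is a height function with the same critical points and total indices as $F$. As $\xi$ is tangent to the branches, $F_\tau\circ b$ also has the same critical points as $F\circ b$. Finally $F_1(e)>F_1(e')$, and the order of the critical points is otherwise unchanged.
\end{proof}

\part{Levelling}\label{part:level}

This part contains the heart of the proof. We first level one component in the complement of the others, and then induct.

\section{Levelling one component}

\begin{proposition}[Levelling]\label{prop:level}
Let $B$ and $W$ be as in Part~\ref{part:morse}, and let $F$ be an ordered Morse height function. Let $M$ be a closed manifold of dimension at most $m-2$, and let $C\colon M\times I\to W$ be a neatly immersed concordance. Then $C$ is homotopic in $W$, keeping the ends in the ends, to a map $C'$ with $F(C'(a,t))=t$ for all $(a,t)$.
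\end{proposition}

\begin{proof}
Fix an adapted field $\xi$.

\emph{Step 1: general position.}
We claim that, after a small perturbation of $C$,
\begin{equation}\label{eq:key}
C(a,t)\in\Hd(e)\ \text{ and }\ C(a,t')\in\Ha(e')\quad\Longrightarrow\quad F(e')<F(e).
\end{equation}
If $t=t'$ this is automatic, because the point lies on a trajectory from $e'$ to $e$. For $t\ne t'$, the triples $(a,t,t')$ depend on at most $m$ parameters. By Lemma~\ref{lem:dim} with $s=0$, the left side of \eqref{eq:key} imposes at least
\[
\bigl(m+1-j(e)\bigr)+j(e')
\]
conditions on the values of $C$ at two distinct points. This count remains valid on the ends, to which the membranes are transverse. By Theorem~\ref{thm:jet}, for generic $C$ there is no solution unless $j(e')<j(e)$. Since $F$ is ordered, \eqref{eq:key} follows.

\emph{Step 2: a level for each line.}
For $w\in W$, let $\alpha(w)$ and $\omega(w)$ be the infimum and supremum of $F$ on the trajectory through $w$. So $\alpha(w)$ is either $0$ or the value $F(e')$ with $w\in\Ha(e')$, and $\omega(w)$ is either $1$ or the value $F(e)$ with $w\in\Hd(e)$. These functions take finitely many values. By \eqref{eq:key}, the open interval
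\[
I_a=\Bigl(\max_{t}\alpha(C(a,t)),\ \min_{t}\omega(C(a,t))\Bigr)
\]
is nonempty for every $a\in M$. It consists of those levels in $(0,1)$ that are crossed by \emph{every} trajectory through $C(\{a\}\times I)$.

Crossing a level is an open condition and $I$ is compact, so $\{(a,c):c\in I_a\}$ is open in $M\times(0,1)$. A partition of unity therefore gives a continuous $\sigma\colon M\to(0,1)$ with $\sigma(a)\in I_a$. By compactness there is an $\varepsilon>0$ such that
\[
[\sigma(a)-\varepsilon,\sigma(a)+\varepsilon]\subseteq I_a\quad\text{for all }a\in M.
\]

\emph{Step 3: the homotopy.}
Let $\theta(a,t)$ equal $0$ for $t\le\sigma(a)-\varepsilon$, equal $1$ for $t\ge\sigma(a)+\varepsilon$, and be linear in $t$ in between. The trajectory through $C(a,\theta(a,t))$ meets the level $t$. For $|t-\sigma(a)|\le\varepsilon$ this holds by Step 2. For smaller $t$ it holds because the trajectory through $C(a,0)$ starts at the level $0$ and reaches the level $\sigma(a)-\varepsilon$. The case of larger $t$ is symmetric.

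Let $C'(a,t)$ be the point where this trajectory meets the level $t$. It depends continuously on $(a,t)$, since $\xi F>0$ on $W$. To join $C$ to $C'$, first deform the function $t$ linearly to $\theta(a,t)$. Then slide $C(a,\theta(a,t))$ along its trajectory to $C'(a,t)$, changing $F$ at constant speed. Both homotopies fix the ends and stay in $W$.
\end{proof}

\section{Proof of the Straightening Theorem}

\begin{lemma}[Approximation]\label{lem:approx}
Let $G$ be a concordance such that $g_0$ is homotopic to an immersion. Then an arbitrarily small deformation makes $G$ a neat immersion. If $G$ is level-preserving, this immersion can be chosen level-preserving.
\end{lemma}

\begin{proof}
By homotopy lifting, the maps $g_t$ are covered by a continuous family of monomorphisms $TA\to TY$. Theorem~\ref{thm:h} approximates $g_t$ by a regular homotopy $g'_t$. Its track $G'(a,t)=(g'_t(a),t)$ is a neat immersion, which settles the level-preserving case.

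In general, approximate $f$ by a smooth function $f'$ that equals $t$ near the ends and lies strictly between $0$ and $1$ in the interior. Since $T\Omega$ is pulled back from $Y$, we can regard $dG'$ as a monomorphism covering $(g',f')$. Near the ends it is the differential of this map. Now apply Theorem~\ref{thm:h} to $A\times[\delta,1-\delta]\to\Int\Omega$, for small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
We prove the theorem for all concordances, and the homotopy will be through concordances. By Lemma~\ref{lem:approx} we may deform $G$ to a neat immersion. Call the $i$th component \emph{straight} if $f$ has no critical points on $A_i\times I$. This is a $C^1$-open condition.

\emph{Step 1: the induction.}
Suppose the first $i-1$ components are straight. Let $C$ be the restriction of $G$ to $A_i\times I$, and let $b$ be its restriction to all the other components. Make $b$ generic by a small deformation. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:order}, there is a path of height functions $F_\tau$ from $F_0=\pr$ to an ordered Morse height function $F_1$, such that $F_1\circ b$ has no critical points on the first $i-1$ components. By Proposition~\ref{prop:level} we may deform $C$, in the complement of the other components, until $F_1(C(a,t))=t$.

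The time-dependent vector field $-(\partial_\tau F_\tau)\nabla F_\tau/|\nabla F_\tau|^2$ is supported in $\Int\Omega$. Its flow $\Psi_\tau$ satisfies $F_\tau\circ\Psi_\tau=\pr$. Deform $G$ to $\Psi_1^{-1}\circ G$, whose height is $F_1\circ G$. The first $i-1$ components are now straight, and the $i$th is level-preserving. Apply Lemma~\ref{lem:approx} to the $i$th component. Then $G$ is again a neat immersion, and its first $i$ components are straight.

\emph{Step 2: reparametrising.}
After $r$ steps, $f$ has no critical points. Flowing up from $A\times\{0\}$ along $\nabla f/|\nabla f|^2$ gives a diffeomorphism $\psi=(p,q)$ of $A\times I$ with $f(\psi(a,t))=t$ and $\psi(a,0)=(a,0)$. The maps
\[
(a,t)\mapsto\bigl(p(a,\tau t),\,(1-\tau)t+\tau q(a,t)\bigr),\qquad \tau\in I,
\]
join the identity to $\psi$, and preserve the components and the ends. Hence $G$ deforms to the level-preserving concordance $G\circ\psi$.

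\emph{Step 3: fixing the ends.}
Let $H_\tau$ be the whole deformation, starting at the original concordance. At time $\tau$, rescale $H_\tau$ in source and target to the interval $[\tau/3,1-\tau/3]$. Fill the two remaining intervals with the tracks of the link homotopies that the two ends have traversed up to time $\tau$. This gives a deformation that is fixed on $A\times\{0,1\}$ and ends at a level-preserving concordance.
\end{proof}

\part{Applications and an example}\label{part:app}

We now deduce the two theorems of~\cite{BPT}. Section~\ref{sec:hudson}, on embeddings, is independent of Parts~\ref{part:morse} and~\ref{part:level}.

\section{Link maps of spheres}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
The track of a link homotopy is a link concordance. Conversely, a map $S^{n_i}\to S^m$ with $n_i<m$ is null-homotopic, and hence homotopic to a standard embedding. So Theorem~\ref{thm:straight} applies to every link concordance of spheres, and gives a link homotopy with the same ends.
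\end{proof}

\section{Regular link homotopies}\label{sec:regular}

\begin{proof}[Proof of Theorem~\ref{thm:immersions}\,\textup{(1)}]
\emph{Step 1: collars.}
Replacing $f$ by $(1-\varepsilon)f+\varepsilon t$, for small $\varepsilon>0$, makes $\partial_tf>0$ near the ends. After an isotopy of $A\times I$ along the lines $\{a\}\times I$, fixed on the ends, we have $f=t$ near the ends. Choose $\delta>0$ so small that $f=t$ on the collars $\{t\le\delta\}$ and $\{t\ge1-\delta\}$, and that $G$ maps $A\times[\delta,1-\delta]$ into $Y\times[\delta,1-\delta]$.

Apply Theorem~\ref{thm:straight} to this middle part. We obtain a deformation $H_\tau$, constant on the collars, from $H_0=G$ to a level-preserving $H_1$. All homotopies below are constant on slightly smaller collars.

\emph{Step 2: bundle data.}
Cover $H_\tau$ by monomorphisms $\Phi_\tau\colon T(A\times I)\to T\Omega$ with $\Phi_0=dG$. Call a monomorphism $\Phi$ \emph{level-preserving} if $d\!\pr\circ\,\Phi=dt$. Such a $\Phi$ amounts to a family of monomorphisms $TA\to TY$, together with the $TY$-component of $\Phi(\partial_t)$, which is arbitrary.

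Consider a component of $A\times I$, of dimension $n\le m-1$. Fibrewise, the inclusion of the level-preserving monomorphisms among all monomorphisms is equivalent to the inclusion of Stiefel manifolds $V_{n-1}(\R^m)\subseteq V_n(\R^{m+1})$. This is the fibre of a bundle over $S^m$, so the pair is $(m-1)$-connected, as noted in~\cite{BPT}. By obstruction theory we may therefore assume that $\Phi_1$ is level-preserving.

\emph{Step 3: the $h$-principle.}
Apply Theorem~\ref{thm:h} to the family $TA\to TY$ determined by $\Phi_1$. We obtain a level-preserving immersion $G_1$, and a homotopy of monomorphisms from $\Phi_1$ to $dG_1$ whose underlying maps stay close to $H_1$. Altogether, $dG$ is joined to $dG_1$ by a path of monomorphisms whose underlying maps are link maps.

Apply Theorem~\ref{thm:h} to this path, with source $A\times I$ minus small collars and target $\Int\Omega$. The result is a regular homotopy from $G$ to $G_1$, fixed near the ends. It is $C^0$-close to a path of link maps, so it is a link homotopy.
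\end{proof}

\section{Embeddings of codimension at least three}\label{sec:hudson}

The following argument is a smooth form of the sunny collapsing of Zeeman and Hudson~\cite{Hud}. Compare~\cite{Mel}, and the use of multijets in~\cite{Goo}.

\begin{proof}[Proof of Theorem~\ref{thm:immersions}\,\textup{(2)}]
Step 1 of Section~\ref{sec:regular} makes $G$ neat, through embeddings. It suffices to find an isotopy to a level-preserving embedding through neat embedded concordances, with the ends allowed to move. Indeed, let $P_\tau$ and $Q_\tau$ be ambient isotopies of $Y$ that extend the motions of the bottom and top ends. Composing with the level-preserving diffeomorphisms
\[
(y,t)\mapsto\bigl(P_{(1-t)\tau}^{-1}\,Q_{t\tau}^{-1}(y),\,t\bigr)
\]
then fixes the ends. We induct on the largest dimension $n\le m-3$ of a component of $A$. There is nothing to prove if $A$ is empty.

\emph{Step 1: choosing the vertical direction.}
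Identify a tubular neighbourhood of $X=G(A\times I)$ with $E\times I$, where $E\to A$ is a vector bundle. Let $\nu$ be a section of $E$ transverse to the zero section, and let $Z\subseteq A$ be its zero set. By induction and isotopy extension, we may assume that $f=t$ on $Z\times I$. Perturb so that $f$ has finitely many critical points. Regard $\nu$ as a normal field along $X$, and rotate it near these critical points so that it points upwards at each of them.

There is a vector field $\xi$ on $\Omega$ with $\xi(\pr)>0$, equal to $\partial_t$ near $\partial Y\times I$, whose normal component along $X$ is $\nu$. We may also require that near $Z\times I$ its flow is
\[
(w,t)\mapsto(w+s\nu(a),\,t+s),\qquad w\in E_a .
\]
Such a field exists because these requirements are convex and can be met locally. For $a$ near $Z$, the displayed formula describes the entire trajectory through $G(a,t)$. So this trajectory meets $X$ only once, unless $a\in Z$, when it is $G(\{a\}\times I)$.

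A level-preserving isotopy of $\Omega$ makes the trajectories of $\xi$ vertical. After it, $g$ is an immersion off $Z\times I$, it collapses each line in $Z\times I$ to a point, and all its other double points avoid a neighbourhood of $Z\times I$.

\emph{Step 2: ordering the lines.}
A \emph{jump} is a pair $(x,x')$ of points outside $Z\times I$ with $g(x)=g(x')$ and $f(x)<f(x')$. By Step 1 and the injectivity of $G$, the set of jumps is compact. Write $a\prec a'$ if there is a jump from $\{a\}\times I$ to $\{a'\}\times I$.

Perturb $g$ slightly, away from $Z\times I$, to be generic near all points involved in jumps. This preserves the conclusion of Step 1. We claim that there is then no chain $a_0\prec\dots\prec a_{n+1}$. Otherwise there is either such a chain with distinct terms, of length $\ell=n+1$, or a cycle with distinct terms, of some length $\ell\ge1$. Let $(x_i,x_i')$ be its $\ell$ jumps.

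The only possible coincidences among these points are of the form $x_i'=x_{i+1}$. In a cycle they cannot all occur, because $f$ increases at each jump. So the equations $g(x_i)=g(x_i')$ impose $\ell m\ge\ell(n+3)$ independent conditions on the values of $g$ at distinct points. The number of parameters is at most $(\ell+1)n+2\ell$ for the chain, and at most $\ell n+2\ell$ for the cycle. Both numbers are less than $\ell(n+3)$, so Theorem~\ref{thm:jet} proves the claim.

It follows that there is a smooth $\sigma\colon A\to(0,1)$ with $\sigma(a)<\sigma(a')$ whenever $a\prec a'$. To see this, let $L\subseteq A\times A$ be the compact set of related pairs, which we may assume nonempty. Put $\lambda(a,a')=1-\Lambda\dist((a,a'),L)$. By the claim and compactness, we can choose $\Lambda$ so large that $\sum_{i=1}^{n+1}\lambda(a_{i-1},a_i)<0$ for every sequence in $A$. The function
\[
\sigma_0(a)=\max\Bigl\{\sum_{i=1}^{\ell}\lambda(a_{i-1},a_i)\ :\ 0\le\ell\le n+1,\ a_0,\dots,a_\ell\in A,\ a_\ell=a\Bigr\}
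\]
is continuous. The empty sum is $0$, so the maximum is attained with $\ell\le n$. Hence $\sigma_0(a')\ge\sigma_0(a)+1$ when $a\prec a'$. Smooth and rescale $\sigma_0$ to obtain $\sigma$.

\emph{Step 3: changing the height.}
By compactness there is a $\delta>0$ such that every jump $((a,t),(a',t'))$ has $t\le1-\delta$ and $t'\ge\delta$. Choose smooth nondecreasing surjections $\beta_0,\beta_1\colon I\to I$ with $\beta_0=1$ on $[\delta,1]$ and $\beta_1=0$ on $[0,1-\delta]$. Put
\[
h(a,t)=(1-\varepsilon)\bigl(\sigma(a)\beta_0(t)+(1-\sigma(a))\beta_1(t)\bigr)+\varepsilon t .
\]
Then $h=t$ on the ends and $\partial_th>0$. For small $\varepsilon>0$ we also have $h(x)<h(x')$ for every jump $(x,x')$.

The functions $f_\tau=(1-\tau)f+\tau h$ thus increase at every jump, and have positive derivative along the lines in $Z\times I$. By Step 1, each $(g,f_\tau)$ is a neat embedding. Finally, since $\partial_th>0$, an isotopy of $A\times I$ along its lines makes $(g,h)$ level-preserving.
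\end{proof}

\section{A 3-dimensional example}

Take $Y=D^2$ and let $A$ be a finite set, so that an embedded concordance is a string link. Choose one strand, and let $B$ be the union of the others. The minima of $B$ have total index $1$ and the maxima have total index $2$. So Proposition~\ref{prop:order} puts all the minima below all the maxima, and keeps monotone strands monotone.

The descending membranes of the minima and the ascending membranes of the maxima are arcs. The chosen strand misses them by general position. It can therefore be flowed into a level between the minima and the maxima, possibly crossing itself on the way. Traversing it in a thin slab around that level makes it monotone. Doing this for each strand in turn recovers the theorem of Habegger and Lin~\cite{HL} that every string link is link homotopic to a pure braid.

\end{document}
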